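\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\pf}{\medskip\noindent{\sl Proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Attraction between Adjacent Like-Charged Conductors of General Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lekner showed that two conducting spheres with charges of the same sign attract each other at short distance, unless the charges are in the ratio that contact would produce. We determine how far this phenomenon extends beyond spheres. In three dimensions it holds for two convex conductors if and only if their contact set has zero area. No smoothness is needed, so vertices and edges are included. The attractive force tends to infinity, and we find its order in terms of the gap between the conductors. At the exceptional ratio the force has a finite repulsive limit. We also prove attraction for nonconvex Lipschitz conductors which can be pulled apart transversally, and we give the exact criterion for convex conductors in every higher dimension.
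\end{abstract}

\noindent{\footnotesize{\bf Mathematics subject classification (MSC2020): 78A30, 31B15, 35J25}}

\section{Introduction}

Charges of the same sign repel. On a conductor, however, charge is free to move, and a nearby body can induce charge of the opposite sign on part of the surface. The total force between two positively charged conductors therefore has no evident sign. Its sign at short distance matters whenever one asks whether charged droplets or grains will come together.

Let $K_1$ and $K_2$ be conductors carrying fixed charges $Q_1$ and $Q_2$, and let them approach a position in which they touch along a set $\Sigma$. If they did touch, the total charge would be shared in a ratio $p_1:p_2$ fixed by the geometry. The problem is to find the sign and the size of the force just before contact.

For two spheres the problem goes back to Thomson \cite{Th} and Maxwell \cite{Ma}. It was resolved by Lekner \cite{Le}, who used the explicit series for the capacitance coefficients. If $Q_1:Q_2=p_1:p_2$, the spheres repel. For every other ratio they attract once their distance $\ep$ is small, with a force of order $\ep^{-1}|\log\ep|^{-2}$. The question is whether this is a property of spheres or of conductors in general. For smooth strictly convex bodies, the parallel-plate approximation suggests the same behavior. Parallel discs and square plates, which have been studied by asymptotic and numerical methods \cite{MP,Pa}, behave differently. We know of no earlier theorem on the sign of the force for a general class of shapes.

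Much more is known about the electric field in the gap. Its blow-up rate was found by Yun \cite{Y} in two dimensions, and by Bao, Li and Yin \cite{BLY} and Lim and Yun \cite{LY} in higher dimensions. Kang, Lim and Yun \cite{KLY} split the potential of two discs into a singular term and a term with bounded gradient, and Li, Li and Yang \cite{LLY} obtained asymptotic formulas for smooth strictly convex inclusions. These results are pointwise and require smooth boundaries. At an edge or a vertex the field is unbounded even for a single conductor.

In this paper we answer the question for all pairs of convex conductors. When they approach each other along an axis of contact, defined in section 4, the answer in $\RR^3$ is as follows.
\begin{itemize}
\item If $\Sigma$ has zero area and $Q_1:Q_2\ne p_1:p_2$, the force is attractive and tends to infinity.
\item If $Q_1:Q_2=p_1:p_2$, the force along the axis has a finite repulsive limit.
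\item If $\Sigma$ has positive area, the force stays bounded, and it is repulsive for an open interval of ratios.
\end{itemize}
The first statement holds for any manner of approach. It also holds for nonconvex Lipschitz conductors under a transversality condition. In particular two sharp tips attract, although only logarithmically. This is special to three dimensions.

The proofs rest on a decomposition of the surface charge density,
\begin{equation}\label{intro}
\sigma=a\eta+Q\omega .
\end{equation}
Here $\omega$ stays bounded in $L^2$, while $\|\eta\|_{L^2}$ is comparable to an explicit geometric quantity. The density $\eta$ belongs to the potential with charges $-1$ and $1$. That potential was used in \cite{Y,LY}, and a multiple of it is the singular term in \cite{KLY}. We estimate both terms of \eqref{intro} in $L^2$ of the boundary, because this norm controls the force and remains finite on Lipschitz surfaces.

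Section 2 establishes the estimates for \eqref{intro}. Section 3 proves attraction, and section 4 treats the cases of repulsion. The last section computes the force for several types of contact.

\section{Conductors at a positive distance--the charge density}

Let $n\ge3$. By a \emph{conductor} we mean the closure of a bounded Lipschitz domain in $\RR^n$ with connected complement. Every compact convex set with nonempty interior is a conductor. Let $K_1,K_2\subset B(0,R)$ be disjoint conductors and put $\Om=\RR^n\setminus(K_1\cup K_2)$. We write $dS$ for surface measure, $\nu$ for the unit normal pointing out of $K_j$, and $\|\cdot\|$ for the norm of $L^2(dS)$.

In this section the positive constants $c,C$ depend on $n$, $R$ and the shapes of the conductors, but not on their positions. We write $A\approx B$ if $cB\le A\le CB$. For $K=K_j$ we have
\begin{equation}\label{geom}
\begin{aligned}
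&|K\cap B(x,r)|\ge cr^n &&(x\in K,\ r\le 6R),\\
&S(\p K\cap B(x,r))\ge cr^{n-1} &&(x\in\p K,\ r\le R),\\
&S(\p K\cap B(x,r))\le Cr^{n-1} &&(x\in\RR^n,\ r>0).
\end{aligned}
\end{equation}

We use the following standard facts about Lipschitz domains \cite{Da,JK,Ve}. Let $x\in\p K$ and $r\le R$. Suppose that $v$ is bounded and continuous in $B(x,2r)$, vanishes on $K$ and is harmonic off $K$. Then the truncated nontangential maximal function of $\nabla v$ is square integrable on $\p K\cap B(x,r)$, and $\nabla v$ has the nontangential limit $(\p_\nu v)\nu$ almost everywhere there. Moreover $\Delta v=\p_\nu v\,dS$ in $B(x,r)$, and
\begin{equation}\label{local}
\int_{\p K\cap B(x,r)}|\p_\nu v|^2\,dS\le Cr^{n-3}\sup_{B(x,2r)}|v|^2 .
\end{equation}
Approximation of $\p K$ by smooth surfaces, as in \cite{Ve}, then justifies the divergence theorem for expressions quadratic in $\nabla v$.

Let $\Gamma(x)=|x|^{2-n}/((n-2)|\mathbb S^{n-1}|)$. The potential of the conductors with charges $Q_1,Q_2$ is the unique continuous function $u$ on $\RR^n$ such that
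\begin{equation}\label{main}
\begin{cases}
\Delta u=0 &\mbox{in }\Om,\\
u=\mbox{constant} &\mbox{on }K_j,\quad j=1,2,\\
\int_{\p K_j}\sigma\,dS=Q_j &\mbox{where }\sigma:=-\p_\nu u,\\
u(x)\to0 &\mbox{as }|x|\to\infty .
\end{cases}
\end{equation}
We have $u=\Gamma*(\sigma\,dS)$ and $\int|\nabla u|^2=\int u\sigma\,dS$.

Two solutions play a special role. For a compact set $K$, let $\vp_K$ be its capacitary potential, so that $-\Delta\vp_K$ is a positive measure of mass $\capa K$. The first solution is
$$
w=\frac{\vp_{K_1\cup K_2}}{\capa(K_1\cup K_2)} .
$$
Its density $\omega$ is that of the equilibrium probability measure of $K_1\cup K_2$. The second is the solution $h$ with $Q_1=-1$ and $Q_2=1$. We denote its density by $\eta$ and put
$$
\lambda=h|_{K_2}-h|_{K_1}=\int|\nabla h|^2>0 .
$$

The geometry enters through the gap function $d(x)=\dist(x,K_1)+\dist(x,K_2)$ and the numbers
\begin{equation}\label{J}
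I_k=\int_{\p\Om}\frac{dS}{d^{\,k}}\quad(k=1,2),\qquad J=\frac{I_2}{I_1^2}.
\end{equation}

\begin{thm}\label{thm:dec}
Let $Q=Q_1+Q_2$ and $a=Q_2-Q\int_{\p K_2}\omega\,dS$. The solution of \eqref{main} satisfies
\begin{equation}\label{dec}
\sigma=a\eta+Q\omega,\qquad \int|\nabla u|^2=a^2\lambda+\frac{Q^2}{\capa(K_1\cup K_2)} .
\end{equation}
The regular term obeys
\begin{equation}\label{omega}
0\le\omega\le C|\p_\nu\vp_{K_j}|\ \mbox{ on }\p K_j,\qquad \|\omega\|\le C,
\end{equation}
and the singular term obeys
\begin{equation}\label{eta}
\lambda\approx\frac1{I_1}\le C,\qquad \|\eta\|^2\approx J,\qquad
\int_{\{d\ge s\}}\eta^2\,dS\le \frac{C}{s^2}\quad(s>0).
\end{equation}
\end{thm}

The number $a$ is the charge that would flow from $K_2$ to $K_1$ if they were joined by a thin wire. Nothing is assumed about the form of the gap or the number of places where it is narrow.

To prove the theorem we first normalize $h$. We claim that $h|_{K_1}<0<h|_{K_2}$. If $h|_{K_1}\ge0$, then $h\ge\lambda\vp_{K_2}$ by the maximum principle. Comparing the two sides at infinity shows that $h$ has positive total charge, which is false. The case $h|_{K_2}\le0$ is excluded in the same way. Hence
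$$
v=\frac{h-h|_{K_1}}{\lambda}
$$
takes values in $[0,1]$, with $v=0$ on $K_1$ and $v=1$ on $K_2$. It follows that $\eta=-\lambda\p_\nu v$ has a constant sign on each $\p K_j$, and so
\begin{equation}\label{flux}
\frac1\lambda=\int|\nabla v|^2=\frac12\int_{\p\Om}|\p_\nu v|\,dS .
\end{equation}

\begin{prop}\label{prop:v}
For $k=1,2$ and $s>0$,
$$
\int_{\p\Om}|\p_\nu v|^k\,dS\approx I_k,\qquad \int_{\{d\ge s\}}|\p_\nu v|^k\,dS\le Cs^{-k}.
$$
\end{prop}

\pf
We begin with the upper bounds. If $x\in\p\Om$, then $d(x)\le 2R$, and the ball $B(x,d(x))$ meets only one conductor. Apply \eqref{local} to $v$ or to $1-v$, together with the Cauchy--Schwarz inequality when $k=1$. This gives
\begin{equation}\label{whitney}
d(x)^{1-n}\int_{\p\Om\cap B(x,d(x)/4)}|\p_\nu v|^k\,dS\le C\,d(x)^{-k}.
\end{equation}
The function $d$ is $2$-Lipschitz. Thus $|x-y|<d(y)/6$ implies $\frac23d(y)\le d(x)\le\frac43d(y)$ and $y\in B(x,d(x)/4)$. Integrating \eqref{whitney} over $x\in\p\Om$ and using Fubini's theorem and \eqref{geom}, we obtain $\int|\p_\nu v|^k\,dS\le CI_k$. Integrating only over $\{d\ge s/2\}$ gives the second assertion.

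Both lower bounds come from one observation. If $|y|\le2R$, then $d(y)\le6R$, and each conductor has a point within distance $d(y)$ of $y$. By \eqref{geom},
\begin{equation}\label{twosets}
|K_j\cap B(y,2d(y))|\ge c\,d(y)^n,\qquad j=1,2 .
\end{equation}
The function $v$ equals $0$ on the first of these sets and $1$ on the second.

Let $k=1$. By \eqref{twosets} and the Poincar\'e inequality, the mean of $|\nabla v|$ over $B(y,2d(y))$ is at least $c/d(y)$. The Hardy--Littlewood maximal theorem yields
$$
\int|\nabla v|^2\ge c\int_{B(0,2R)}d(y)^{-2}\,dy .
$$
If $x\in\p\Om$ and $|x-y|<d(x)/4$, then $|y|<2R$, $d(y)\approx d(x)$ and $|x-y|<d(y)/2$. Therefore
\begin{align*}
I_1&=C\int_{\p\Om}d(x)^{-1-n}\,|B(x,d(x)/4)|\,dS(x)\\
&\le C\int_{B(0,2R)}d(y)^{-1-n}\,S\bigl(\p\Om\cap B(y,d(y)/2)\bigr)\,dy
\le C\int_{B(0,2R)}d(y)^{-2}\,dy .
\end{align*}
In view of \eqref{flux}, this proves the lower bound for $k=1$.

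Let $k=2$. Fix $x\in\p\Om$, and put $r=d(x)$ and $B=B(x,Mr)$ with $M\ge4$. Let $g$ be the harmonic function in $B$ which equals $v$ on $\p B$. Since $0\le g\le1$, we can fix $M=M(n)$ so that $g$ oscillates by at most $1/2$ on $B(x,2r)$. Then $|v-g|\ge1/4$ throughout at least one of the two sets in \eqref{twosets}, taken with $y=x$. On the other hand, $v-g$ is the Green potential in $B$ of $-\p_\nu v\,dS$, and the Green function is at most $\Gamma$. Hence
$$
cr^n\le\int_{B(x,2r)}|v-g|\le Cr^2\int_{\p\Om\cap B}|\p_\nu v|\,dS .
$$
So the mean of $|\p_\nu v|$ over $\p\Om\cap B$ is at least $c/d(x)$. The centered maximal operator of any Radon measure on $\RR^n$ is bounded on $L^2$ of that measure, with a bound depending only on $n$. Applying this to $dS$ gives $I_2\le C\|\p_\nu v\|^2$.
\qed

\noindent{\sl Proof of Theorem \ref{thm:dec}}.
The function $ah+Qw$ solves \eqref{main}. Also $\int\nabla w\cdot\nabla h=\int w\eta\,dS=0$, since $w$ has the same value on both conductors. This proves \eqref{dec}.

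By the maximum principle, $0\le1-\vp_{K_1\cup K_2}\le1-\vp_{K_j}$, and both functions vanish on $K_j$. Compare their normal derivatives and use $\capa(K_1\cup K_2)\ge\capa K_1$. This gives the first part of \eqref{omega}, and the second part follows from \eqref{local}.

Finally, $I_1\ge c$ because $d\le2R$ on $\p\Om$. Since $\eta=-\lambda\p_\nu v$, the estimates \eqref{eta} follow from \eqref{flux} and Proposition \ref{prop:v}.
\qed

\section{Approach to contact--the attractive case}

The force exerted on $K_2$ by a disjoint conductor $K_1$ is given by Coulomb's law:
\begin{equation}\label{coulomb}
F=-\int_{\p K_2}\int_{\p K_1}\nabla\Gamma(y-x)\,\sigma(x)\sigma(y)\,dS(x)\,dS(y).
\end{equation}

From now on $K_1$ and $K_2$ denote the conductors in a position of contact, unless stated otherwise. That is, their interiors are disjoint and $\Sigma=K_1\cap K_2$ is not empty. Let $d_0$ be their gap function and $\omega^0$ the equilibrium probability measure of $K_1\cup K_2$. Put
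\begin{equation}\label{a0}
p_j=\omega^0(K_j),\qquad a_0=Q_2p_1-Q_1p_2 .
\end{equation}
In all the cases we consider, Lemma \ref{lem:conv} shows that $p_1,p_2>0$ and $p_1+p_2=1$. Thus $a_0=0$ means that the charges are in the ratio produced by contact.

Let $T_m$ be rigid motions tending to the identity such that $K_1\cap T_mK_2=\emptyset$. Quantities belonging to the pair $(K_1,T_mK_2)$ carry the index $m$. We use $T_m$ to regard densities and gap functions as functions on the fixed disjoint union of $\p K_1$ and $\p K_2$. Constants may now depend on all the fixed data, but not on $m$.

We call a unit vector $e$ a \emph{separating direction} if one of the following holds.
\begin{itemize}
\item[(a)] Both conductors are convex, and $e$ is a positive multiple of $c_2-c_1$ for some interior points $c_j$ of $K_j$.
\item[(b)] For some $\kappa>0$, we have $\nu\cdot e\ge\kappa$ on $\p K_1$ and $\nu\cdot e\le-\kappa$ on $\p K_2$, almost everywhere in a neighborhood of $\Sigma$.
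\end{itemize}
The main result of the paper is the following.

\begin{thm}\label{thm:attr}
Suppose that
\begin{equation}\label{crit}
S(\Sigma)=0\qquad\mbox{and}\qquad \sum_{j=1}^2\int_{\p K_j}\frac{dS}{d_0^{\,2}}=\infty .
\end{equation}
The second condition always holds when $n=3$. If $a_0\ne0$ and $e$ is a separating direction, then $J_m\to\infty$, and for all large $m$
\begin{equation}\label{rate}
-F_m\cdot e\approx|F_m|\approx J_m .
\end{equation}
\end{thm}

For convex conductors one may take $c_1,c_2$ to be the centers of mass. The theorem then says that the attraction along the line of centers is unbounded. Condition (b) requires no convexity. It holds, with $e$ the common normal, for any two $C^1$ conductors touching at a single point. In both cases the conductors may rotate as they approach.

The proof needs two lemmas. The first records Maxwell's formula for the electrostatic pressure and a form of the Rellich--Pohozaev identity.

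\begin{lem}\label{lem:force}
For disjoint conductors $K_1,K_2$ and any $c_1,c_2\in\RR^n$,
\begin{gather}
F=\frac12\int_{\p K_2}\sigma^2\nu\,dS=-\frac12\int_{\p K_1}\sigma^2\nu\,dS,\label{pressure}\\
2F\cdot(c_2-c_1)=(n-2)\int|\nabla u|^2-\sum_{j=1}^2\int_{\p K_j}\sigma^2\,(x-c_j)\cdot\nu\,dS .\label{virial}
\end{gather}
\end{lem}

\pf
The tensor $\mathcal T(u)=\nabla u\otimes\nabla u-\frac12|\nabla u|^2\,\mathrm{Id}$ has divergence $(\Delta u)\nabla u$, and $\mathcal T(u)\nu=\frac12\sigma^2\nu$ on $\p\Om$. Hence $\frac12\int_{\p K_2}\sigma^2\nu\,dS$ is the flux of $\mathcal T(u)$ out of a smooth neighborhood $D$ of $K_2$ whose closure misses $K_1$.

Write $u=u_1+u_2$, where $u_j$ is the potential of the charge on $K_j$. The flux of $\mathcal T(u_1)$ vanishes because $u_1$ is harmonic in $D$. The flux of $\mathcal T(u_2)$ vanishes because $u_2$ is harmonic outside $D$ and $\mathcal T(u_2)=O(|x|^{2-2n})$. The mixed term has divergence $(\Delta u_2)\nabla u_1$ in $D$, so its flux is \eqref{coulomb}. Exchanging the conductors reverses the sign of \eqref{coulomb}. This proves \eqref{pressure}.

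In $\Om$ we have $\operatorname{div}(\mathcal T(u)x)=(1-\frac n2)|\nabla u|^2$. Integration gives
$$
\int_{\p\Om}\sigma^2\,x\cdot\nu\,dS=(n-2)\int|\nabla u|^2 .
$$
Writing $x=(x-c_j)+c_j$ on $\p K_j$ and using \eqref{pressure}, we get \eqref{virial}.
\qed

\begin{lem}\label{lem:conv}
Suppose that $S(\Sigma)=0$, or that both conductors are convex. Then $\omega^0$ has a density which vanishes on $\Sigma$, also denoted by $\omega^0$, and $\|\omega_m-\omega^0\|\to0$. Moreover $p_1,p_2>0$, $p_1+p_2=1$ and $a_m\to a_0$.
\end{lem}

\pf
Put $\vp_m=\vp_{K_1\cup T_mK_2}$ and $\vp=\vp_{K_1\cup K_2}$. Both equal $1$ on $K_1$. We also have $\vp\ge\vp_{K_2}$ and $\vp_m\ge\vp_{K_2}\circ T_m^{-1}$. Since $\vp_{K_2}$ is uniformly continuous, both functions are $1-o(1)$ on $K_2\cup T_mK_2$. By the maximum principle $\vp_m\to\vp$ uniformly in $\RR^n$. Taking Laplacians, we see that the capacities converge and that the equilibrium measures converge weakly to $\omega^0$.

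Apply \eqref{local} to $\vp_m-\vp$ near points of $\p K_1\setminus\Sigma$, and to $\vp_m\circ T_m-\vp$ near points of $\p K_2\setminus\Sigma$. It follows that $\omega_m$ converges in $L^2$ on compact subsets of $\p K_j\setminus\Sigma$.

Suppose that the conductors are convex and $S(\Sigma)>0$. Then $\Sigma$ is a convex subset of a hyperplane, and its relative boundary has zero area. Its relative interior lies in the interior of $K_1\cup K_2$, where $\omega^0$ vanishes. Since $\omega_m\ge0$, weak convergence shows that $\omega_m\to0$ in measure on both copies of $\Sigma$.

In either case, $\omega_m$ converges in measure on each $\p K_j$ to a function vanishing on $\Sigma$. By \eqref{omega} and dominated convergence, it converges in $L^2$. The limit must be the density of $\omega^0$. Thus $p_1+p_2=1$ and $a_m\to Q_2-Qp_2=a_0$.

If $p_2=0$, then $\vp$ is harmonic in the connected set $\RR^n\setminus K_1$ and equals $1$ in the interior of $K_2$. This contradicts $\vp(\infty)=0$. Hence $p_2>0$, and likewise $p_1>0$.
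\qed

\noindent{\sl Proof of Theorem \ref{thm:attr}}.
Let $z\in\Sigma$. Then $d_0(x)\le|x-z|$ on $\p K_1$. When $n=3$, \eqref{geom} gives
$$
\int_{\p K_1}\frac{dS}{d_0^{\,2}}\ge2\int_0^R S(\p K_1\cap B(z,r))\,\frac{dr}{r^3}\ge c\int_0^R\frac{dr}r=\infty .
$$
So the second condition in \eqref{crit} is automatic in three dimensions.

We next show that $J_m\to\infty$. Since $d_m\to d_0$ uniformly, Fatou's lemma gives $I_{2,m}\to\infty$. Fix $s>0$, and let $N_s$ be the part of the two boundaries where $d_0<s$. For large $m$ we have $d_m\ge s/2$ outside $N_s$. By the Cauchy--Schwarz inequality,
$$
I_{1,m}\le S(N_s)^{1/2}I_{2,m}^{1/2}+C/s .
$$
Therefore $\limsup J_m^{-1}\le S(N_s)$. The right side tends to $0$ with $s$, because $S(\Sigma)=0$.

Now $a_m\to a_0\ne0$. Theorem \ref{thm:dec} shows that, for large $m$,
\begin{equation}\label{sigma}
\|\sigma_m\|^2\approx J_m\to\infty,\qquad \int|\nabla u_m|^2\le C .
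\end{equation}
By \eqref{pressure}, $|F_m|\le\|\sigma_m\|^2$. It remains to prove that $-F_m\cdot e\ge c\|\sigma_m\|^2$.

In case (a), choose $\rho>0$ with $B(c_j,\rho)\subset K_j$. By convexity, $(x-c_j)\cdot\nu\ge\rho$ on $\p K_j$. We apply \eqref{virial} with the points $c_1$ and $T_mc_2$ and find
$$
2F_m\cdot(T_mc_2-c_1)\le C-\rho\|\sigma_m\|^2 .
$$
Replacing $T_mc_2$ by $c_2$ changes the left side by $o(\|\sigma_m\|^2)$, and the claim follows.

In case (b), fix $s$ so small that the inequalities in (b) hold on $N_s$. For large $m$ they hold for the moved conductors, with $\kappa/2$ in place of $\kappa$. By \eqref{omega} and \eqref{eta}, the integral of $\sigma_m^2$ outside $N_s$ is bounded. Adding the two expressions in \eqref{pressure} gives
$$
4F_m\cdot e\le C-\frac\kappa2\|\sigma_m\|^2 ,
$$
which finishes the proof.
\qed

\section{Approach to contact--the repulsive cases}

In this section $K_1$ and $K_2$ are convex conductors in contact. We choose the origin and a unit vector $e$ so that
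\begin{equation}\label{plane}
K_1\subset\{x\cdot e\le0\},\qquad K_2\subset\{x\cdot e\ge0\}.
\end{equation}
We consider the pair $(K_1,K_2+\ep e)$ for $0<\ep\le1$, and write $f(\ep)=F_\ep\cdot e$. Positive values of $f$ mean repulsion. By \eqref{plane}, the gap function on the two boundaries satisfies
\begin{equation}\label{gap}
\max(\ep,d_0)\le d_\ep\le\ep+d_0 .
\end{equation}

\begin{thm}\label{thm:rep}
There is a number $f_0\in(0,\infty)$, depending only on $K_1$, $K_2$ and $e$, with the following properties.
\begin{itemize}
\item[\rm(i)] If $a_0=0$, then $f(\ep)\to Q^2f_0$ as $\ep\to0$.
\item[\rm(ii)] If \eqref{crit} fails, then $F_\ep$ is bounded for every choice of charges. Moreover, there is $\tau>0$ such that $\liminf_{\ep\to0}f(\ep)\ge Q^2f_0/2$ whenever $|a_0|\le\tau|Q|$.
\end{itemize}
\end{thm}

In (i) the coefficient $a_\ep$ tends to $0$, but $\|\eta_\ep\|$ may tend to infinity. The point is to show that their product tends to $0$. We do this by comparing energies, with the help of the following lemma. For $\alpha\in L^2(\p K_1)$, $\beta\in L^2(\p K_2)$ and $t>0$, set
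$$
k_t(\alpha,\beta)=-\int_{\p K_2}\int_{\p K_1}e\cdot\nabla\Gamma(y+te-x)\,\alpha(x)\beta(y)\,dS(x)\,dS(y).
$$
For a density $\alpha$ defined on both boundaries, we write $k_t(\alpha)=k_t(\alpha|_{\p K_1},\alpha|_{\p K_2})$. Thus $f(\ep)=k_\ep(\sigma_\ep)$.

\begin{lem}\label{lem:k}
We have $|k_t(\alpha,\beta)|\le C\|\alpha\|\,\|\beta\|$ for all $t>0$. The limit $f_0=\lim_{t\to0}k_t(\omega^0)$ exists and is positive.
\end{lem}

\pf
Let $\Pi=e^\perp$, let $x'$ be the projection of $x$ on $\Pi$, and let $P_t$ be the Poisson kernel on $\Pi$. Convolution with $P_0$ is understood as the identity. For $t>0$ we have $-e\cdot\nabla\Gamma(x'+te)=\frac12P_t(x')$.

Carleson's embedding theorem \cite[Chapter II]{St} states that the Poisson integral maps $L^2(\Pi)$ boundedly into $L^2(\mu)$ for any measure $\mu$ on a half-space with $\mu(B(x,r))\le Cr^{n-1}$. By \eqref{geom}, the operator which sends $g$ to the function $(P_{|x\cdot e|}*g)(x')$ is therefore bounded from $L^2(\Pi)$ to $L^2(\p K_j)$. The part of $\p K_j$ lying in $\Pi$ is estimated trivially. Let $A_j$ be the adjoint operator. The semigroup property and \eqref{plane} give
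$$
k_t(\alpha,\beta)=\frac12\int_\Pi(A_1\alpha)\,(P_t*A_2\beta).
$$
This proves the bound, and shows that the limit exists and equals $\frac12\int_\Pi(A_1\omega^0)(A_2\omega^0)$.

The measure $\omega^0$ charges each of the two open half-spaces. Otherwise $\vp_{K_1\cup K_2}$ would be harmonic in one of them and equal to $1$ on an open subset of it, which is impossible. Hence $A_j\omega^0>0$ almost everywhere, and $f_0>0$.
\qed

\noindent{\sl Proof of Theorem \ref{thm:rep}}.
(i) By homogeneity we may take $Q_j=p_j$, so that $Q=1$. For a density $\alpha$ on the two boundaries, let $E_t(\alpha)=\iint\Gamma(x-y)\,d\mu(x)\,d\mu(y)$, where $\mu$ is the measure $\alpha\,dS$ with its part on $\p K_2$ translated by $te$. Then
\begin{equation}\label{work}
E_\ep(\alpha)-E_0(\alpha)=-2\int_0^\ep k_t(\alpha)\,dt .
\end{equation}
The densities $\omega^0$ and $\sigma_\ep$ put the same charge on each conductor, and $u_\ep$ is constant on each conductor. Therefore
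$$
E_\ep(\omega^0)=E_\ep(\sigma_\ep)+E_\ep(\omega^0-\sigma_\ep)\ge E_\ep(\sigma_\ep),
$$
which is Thomson's principle. By \eqref{dec}, $E_\ep(\sigma_\ep)=a_\ep^2\lambda_\ep+E_\ep(\omega_\ep)$. Also $E_0(\omega_\ep)\ge E_0(\omega^0)$, since $\omega^0$ minimizes the energy among probability measures on $K_1\cup K_2$. Combining these facts with \eqref{work} and Lemmas \ref{lem:conv} and \ref{lem:k}, we obtain
\begin{align*}
a_\ep^2\lambda_\ep&\le E_\ep(\omega^0)-E_\ep(\omega_\ep)\\
&\le2\int_0^\ep\bigl(k_t(\omega_\ep)-k_t(\omega^0)\bigr)\,dt
\le C\ep\,\|\omega_\ep-\omega^0\|=o(\ep).
\end{align*}
By \eqref{gap}, $I_{2,\ep}\le I_{1,\ep}/\ep$. So \eqref{eta} yields
$$
\|a_\ep\eta_\ep\|^2\le\frac{Ca_\ep^2}{\ep I_{1,\ep}}\le\frac{Ca_\ep^2\lambda_\ep}{\ep}\to0 .
$$
Thus $\sigma_\ep\to\omega^0$ in $L^2$, and Lemma \ref{lem:k} gives $f(\ep)\to f_0$.

(ii) If $S(\Sigma)>0$, then $I_{1,\ep}\ge S(\Sigma)/\ep$, and hence $J_\ep\le1/(\ep I_{1,\ep})\le1/S(\Sigma)$. If the integral in \eqref{crit} is finite, then $I_{2,\ep}\le C$ by \eqref{gap}, while $I_{1,\ep}\ge c$. In both cases $\|\eta_\ep\|\le C$, so $F_\ep$ is bounded by \eqref{pressure}.

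Let $\sigma^*_\ep$ be the density for the charges $p_1,p_2$. By linearity $\sigma_\ep=Q\sigma_\ep^*+a_0\eta_\ep$. Part (i) and Lemma \ref{lem:k} give
$$
\liminf_{\ep\to0}f(\ep)\ge Q^2f_0-C|a_0|\,(|Q|+|a_0|),
$$
with $C$ independent of the charges. The assertion follows.
\qed

We call $e$ an \emph{axis of contact} if it satisfies \eqref{plane} and is also a separating direction of type (a). Such an axis always exists. To see this, let $D$ be the open convex set of all differences $c_2-c_1$ of interior points, and let $D^*=\{\xi:\xi\cdot x\ge0\mbox{ for all }x\in D\}$. If $D\cap D^*$ were empty, some $\xi\ne0$ would be nonnegative on $D$ and nonpositive on the cone $D^*$. Then $\xi\in D^*$, so $|\xi|^2\le0$, a contradiction. Any element of $D\cap D^*$, normalized, is an axis of contact. When the separating hyperplane is unique, the axis is simply its normal.

Theorems \ref{thm:attr} and \ref{thm:rep} now give the classification.

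\begin{cor}\label{cor}
Let two convex conductors in $\RR^n$ approach contact along an axis of contact. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For all positive charges with $Q_1:Q_2\ne p_1:p_2$, we have $f(\ep)<0$ for small $\ep$.
\item[\rm(ii)] For all charges with $a_0\ne0$, we have $f(\ep)\to-\infty$ as $\ep\to0$.
\item[\rm(iii)] Condition \eqref{crit} holds.
\end{itemize}
When $n=3$, condition {\rm(iii)} says exactly that the contact set has zero area.
\end{cor}

\section{Examples}

\subsection{Rates in three dimensions}

Let $n=3$ and $a_0\ne0$, and let two convex conductors approach along an axis of contact. By \eqref{rate} and \eqref{gap}, the order of the attraction is found by integrating $(\ep+d_0)^{-k}$. In the following table $r=\dist(x,\Sigma)$, and all entries are up to constant factors.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c|c}
\Sigma & d_0 & I_1 & I_2 & -f(\ep)\\ \hline
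\mbox{point} & r & 1 & |\log\ep| & |\log\ep|\\
\mbox{point} & r^\beta,\ 1<\beta<2 & 1 & \ep^{2/\beta-2} & \ep^{2/\beta-2}\\
\mbox{point} & r^2 & |\log\ep| & \ep^{-1} & \ep^{-1}|\log\ep|^{-2}\\
\mbox{point} & r^\beta,\ \beta>2 & \ep^{2/\beta-1} & \ep^{2/\beta-2} & \ep^{-2/\beta}\\
\mbox{segment} & r & |\log\ep| & \ep^{-1} & \ep^{-1}|\log\ep|^{-2}
\end{array}
$$
The first row covers two cubes meeting corner to corner along a common diagonal. The last row covers the edge of a tilted cube meeting a face, where the force has the same order as for spheres. Two cubes meeting face to face fall under Theorem \ref{thm:rep} (ii).

\subsection{The leading term for smooth conductors}

For smooth conductors, convex or not, the constant in \eqref{rate} can be determined.

\begin{prop}\label{prop:smooth}
Let $K_1,K_2\subset\RR^3$ be $C^2$ conductors touching at a single point $z$, and let $e$ be the normal to $\p K_1$ at $z$. If $a_0\ne0$, then
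$$
F_m=-a_0^2J_m\,(e+o(1))\qquad\mbox{as }m\to\infty .
$$
\end{prop}

\pf
We claim that $d_m|\p_\nu v_m|\to1$ along any sequence of boundary points $x_m$ with $d_m(x_m)\to0$. Dilate about $x_m$ by the factor $1/d_m(x_m)$. Along a subsequence the conductors converge locally in $C^2$ to two half-spaces with disjoint interiors. These are parallel and at distance $1$. By boundary $C^{1,\alpha}$ estimates, the dilated functions converge locally in $C^1$, along a further subsequence, to a bounded harmonic function in the slab with boundary values $0$ and $1$. Such a function is affine, which proves the claim.

Since $d_0(x)\le C|x-z|^2$ on the boundaries, Fatou's lemma shows that both $I_{1,m}$ and $I_{2,m}$ tend to infinity. By Proposition \ref{prop:v}, the region $\{d_m\ge s\}$ contributes a bounded amount for each fixed $s$. Hence $\int|\p_\nu v_m|^k\,dS=(1+o(1))I_{k,m}$ for $k=1,2$. Now \eqref{flux} gives $\lambda_m=(2+o(1))/I_{1,m}$, and so
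$$
\|\sigma_m\|^2=(4+o(1))\,a_0^2J_m .
$$
The integral of $\sigma_m^2$ outside any neighborhood of $z$ is bounded. At $z$ the two normals are $e$ and $-e$. Adding the two expressions in \eqref{pressure}, we obtain $4F_m=-\|\sigma_m\|^2(e+o(1))$.
\qed

Suppose in addition that the conductors are convex and approach along $e$. Suppose also that, in coordinates on the tangent plane, the gap at contact is $\frac12(\kappa_1x_1^2+\kappa_2x_2^2)+o(|x|^2)$ with $\kappa_1,\kappa_2>0$. Then
$$
I_{1,\ep}\sim\frac{4\pi|\log\ep|}{\sqrt{\kappa_1\kappa_2}},\qquad
I_{2,\ep}\sim\frac{4\pi}{\ep\sqrt{\kappa_1\kappa_2}},\qquad
f(\ep)\sim-\frac{\sqrt{\kappa_1\kappa_2}\,(Q_2p_1-Q_1p_2)^2}{4\pi\,\ep\,|\log\ep|^2}.
$$
For spheres of radii $r_1,r_2$ we have $\kappa_1=\kappa_2=1/r_1+1/r_2$, and we recover the law of \cite{Le}.

\subsection{Higher dimensions}

Suppose that $\Sigma$ is a point and $d_0\approx r^\beta$. Then \eqref{crit} holds if and only if $2\beta\ge n-1$. For $\beta=1$ this requires $n=3$. So in dimensions $n\ge4$, convex conductors meeting at such a vertex repel for an open interval of charge ratios.

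For $C^2$ conductors we always have $d_0(x)\le C|x-z|^2$ near a contact point $z$. Thus, when $n=4$ or $5$, convex $C^2$ conductors with $S(\Sigma)=0$ still attract for every ratio except $p_1:p_2$. When $n\ge6$, Corollary \ref{cor} shows that this fails even for two balls.

\end{document}
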